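# The lubrication limit under an elastic plate: weak solutions in two and three dimensions, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the sixth-order thin-film equation from the Navier–Stokes equations in a thin layer under an elastic plate. The result holds for every finite-energy weak solution, in two and three dimensions, with or without structural damping. The Reynolds number based on the gap need only tend to zero, and a counterexample shows that this condition is optimal. For smooth data we prove an error estimate of second order in the thickness, which is uniform in time for unforced global solutions. Without forcing, the rate is exact for every nonconstant initial profile.

## 1. The problem and previous results

Let $\omega=\mathbb R^d/\mathbb Z^d$ with $d\in\{1,2\}$. An incompressible fluid with Reynolds number $\mathrm{Re}$ fills the layer $0<z<\varepsilon\eta$. The upper wall is a vertically moving plate with mass $\varrho$, damping $\gamma$ and stiffness $\varepsilon^{-1}$. A constant factor in the stiffness can be absorbed in the unit of time.

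Put $y=z/\varepsilon$, measure time in units of $\varepsilon^{-2}$, and write the velocity as $(\varepsilon^2u,\varepsilon^3w)$. Set $v=(u,w)$ and $\Omega_\eta=\{(x,y):0<y<\eta(x)\}$. For a vector field $X=(X',X_\perp)$ write
$$\tilde X=(X',\varepsilon X_\perp),\qquad \nabla_\varepsilon=(\varepsilon\nabla_x,\partial_y),\qquad \Delta_\varepsilon=\varepsilon^2\Delta_x+\partial_y^2 .$$
With a bounded body force $f=(f',f_\perp)$, the system is
$$
\begin{gathered}
R(\partial_t+v\cdot\nabla)\tilde v-\Delta_\varepsilon\tilde v+(\nabla_xp^\varepsilon,\varepsilon^{-1}\partial_yp^\varepsilon)=f,\qquad \operatorname{div}v=0\quad\text{in }\Omega_{\eta(t)},\\
v|_{y=0}=0,\qquad v|_{y=\eta}=(0,\eta_t),\\
\rho\eta_{tt}-\delta\Delta\eta_t+\Delta^2\eta=\big[p^\varepsilon-2\varepsilon^2\partial_yw+\varepsilon^2\nabla\eta\cdot(\partial_yu+\varepsilon^2\nabla_xw)\big]_{y=\eta},
\end{gathered}\tag{1}
$$
with initial data $(v,\eta,\eta_t)=(v_0,\eta_0,\eta_1)$. The parameters
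$$R=\varepsilon^4\mathrm{Re},\qquad \rho=\varepsilon^5\varrho,\qquad\delta=\varepsilon^3\gamma$$
are nonnegative. The Reynolds number based on the gap is $R/\varepsilon$.

The formal limit as $\varepsilon,R,\rho\to0$, $\delta\to\delta_0$ and $f'\to g$ is
$$h_t+\operatorname{div}q=0,\qquad q=-\frac{h^3}{12}\nabla p+\Phi(t,x,h),\qquad p=\Delta^2h-\delta_0\Delta h_t,\tag{2}$$
where $\Phi(t,x,\ell)=\frac12\int_0^\ell y(\ell-y)g(t,x,y)\,dy$. The limit velocity is given by
$$-\partial_y^2u_*=g-\nabla p,\qquad u_*|_{y=0}=u_*|_{y=h}=0,\qquad w_*=-\operatorname{div}_x\int_0^yu_*,\tag{3}$$
so that $q=\int_0^hu_*\,dy$.

**Previous results.** To our knowledge, the best justification of (2) is that of Bukal and Muha [1]. They consider strong solutions starting from rest, with $\eta_0=h_0\in H^3$, in the regime
$$d=1,\qquad R\asymp\varepsilon^4,\qquad\rho\asymp\varepsilon^6,\qquad\delta=\hat\delta\varepsilon^{3-r},\quad \hat\delta>0,\quad 1\le r\le3.\tag{4}$$
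They prove $\eta^\varepsilon\to h$ in $C([0,T];C^1)$ for finite $T$, and weak convergence of the velocity and pressure. They leave error estimates open. Such estimates are known for linear models on a fixed domain [2].

The proof in [1] rests on the no-contact estimate of Grandmont and Hillairet [3], which needs $d=1$ and $\delta>0$. At fixed thickness, Liu [4] recently removed the damping from the global theory for $d=1$. For $d=2$, Bukal, Kukavica, Li and Muha exclude contact under additional regularity assumptions [5], or when the energy is at most a specific multiple of the squared mean height [6]. None of these results is a thin-film limit theorem.

We do not use a distance estimate for (1). Instead, we deduce absence of contact from positivity of the limit.

## 2. Results

Unmarked norms are spatial $L^2$ norms. Let $\mathcal V_\eta$ be the space of solenoidal $X\in H^1(\Omega_\eta)$ with $X=0$ at $y=0$ and $X'=0$ at $y=\eta$. Boundary values are taken along almost every vertical segment. Put
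$$a(X,Z)=\int_{\Omega_\eta}\nabla_\varepsilon\tilde X:\nabla_\varepsilon\tilde Z,\qquad |X|_\varepsilon^2=a(X,X),\qquad E=\tfrac12\big(R\|\tilde v\|^2+\rho\|\eta_t\|^2+\|\Delta\eta\|^2\big).$$
A *test field* is a smooth $V(t,x,y)$ that vanishes near $y=0$ and equals $(0,\psi(t,x))$ on $\{y>\eta-\sigma\}$ for some $\sigma>0$. For such a field let
$$L(V)=\int_{\Omega_\eta}\big(R\tilde v\cdot(\partial_t+v\cdot\nabla)\tilde V+f\cdot\tilde V\big)-a(v,V)+\int_\omega\big(\rho\eta_t\psi_t-\delta\nabla\eta_t\cdot\nabla\psi-\Delta\eta\Delta\psi\big).$$

**Definition.** A *weak solution* with lifespan $T_\varepsilon\in(0,\infty]$ satisfies the following for each $T<T_\varepsilon$.

- The height $\eta\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$ is positive, and $\eta(0)=\eta_0$.
- For a.e. $t$, we have $v(t)\in\mathcal V_{\eta(t)}$ and $w|_{y=\eta}=\eta_t$.
- For every solenoidal test field $V$ and a.e. $t$,
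$$\Big[R\int_{\Omega_\eta}\tilde v\cdot\tilde V+\rho\int_\omega\eta_t\psi\Big]_0^t=\int_0^tL(V).\tag{5}$$
- For a.e. $t$,
$$E(t)+\int_0^t\big(|v|_\varepsilon^2+\delta\|\nabla\eta_t\|^2\big)\le E(0)+\int_0^t\!\!\int_{\Omega_\eta}f\cdot\tilde v<\infty.\tag{6}$$

In addition, either $T_\varepsilon=\infty$ or $\liminf_{t\uparrow T_\varepsilon}\min\eta(t)=0$.

This is the usual notion, with a small class of test fields. See [7, 8] for existence, and [6] for the periodic setting. Strong solutions are weak solutions. Our theorems apply to every weak solution, however it is constructed.

The pressure of a weak solution is the distribution in the fluid region defined by
$$\langle p^\varepsilon,\varphi\rangle=-\int L\Big(\big(0,\textstyle\int_0^y\varphi\big)\Big)\,dt .$$
For strong solutions this is the pressure in (1).

For positive $h_0\in H^2$ and bounded $g$, equation (2) has a unique maximal positive solution $h$ on an interval $[0,T_*)$. **If $d=1$, then $T_*=\infty$.** Both facts are proved in Proposition 5. Velocities are extended by zero outside the fluid.

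**Theorem 1 (convergence).** Let $d\in\{1,2\}$, and let $\varepsilon\to0$ along a sequence with
$$R/\varepsilon\to0,\qquad\rho\to0,\qquad\delta\to\delta_0\in[0,\infty).$$
Assume that $E^\varepsilon(0)$ is bounded and $\eta_0^\varepsilon\to h_0>0$ uniformly. Assume that $f^\varepsilon$ is bounded in $L^\infty$ and $(f^\varepsilon)'\overset{*}{\rightharpoonup}g$. Let $(v^\varepsilon,\eta^\varepsilon)$ be any weak solutions.

**(a)** Let $T<T_*$. Then $T_\varepsilon>T$ for small $\varepsilon$, and on $(0,T)$
$$\eta^\varepsilon\to h\ \text{ in }C([0,T];H^s)\ \ (s<2),\qquad (u^\varepsilon,\partial_yu^\varepsilon)\rightharpoonup(u_*,\partial_yu_*)\ \text{ in }L^2 .$$
Also $p^\varepsilon\to p$ in distributions on $\{0<t<T,\ 0<y<h\}$.

**(b)** Suppose in addition that $E^\varepsilon(0)\to\frac12\|\Delta h_0\|^2$ and that $f^\varepsilon$ converges in $L^2_{\rm loc}$. Then $\eta^\varepsilon\to h$ in $C([0,T];H^2)$, and $(u^\varepsilon,\partial_yu^\varepsilon)$ converges strongly. If moreover $f^\varepsilon=0$ and $T_*=\infty$, then $T_\varepsilon=\infty$ for small $\varepsilon$, and $\sup_{t\ge0}\|\eta^\varepsilon-h\|_{H^2}\to0$.

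**(c)** Let $T<\infty$ be arbitrary, and suppose that $T_\varepsilon>T$ for all $\varepsilon$. Then a subsequence of $\eta^\varepsilon$ converges in $C([0,T];H^s)$, $s<2$, to a nonnegative weak solution of (2). This means that the flux is in $L^2$, is given by (2) where the height is positive, and vanishes elsewhere.

For the error estimate, let $h_0>0$ and $g$ be smooth, with $g$ bounded. Fix $T<T_*$. If $g=0$ and $T_*=\infty$, we also allow $T=\infty$. Put $M=1+\sup_{t<T}\max h$ and $S=\omega\times(0,M)$. Define
$$
\begin{aligned}
F(t)&=\|f'-g\|_{L^2(S)}+\varepsilon\|f_\perp\|_{W^{1,\infty}(S)},\\
I&=\|\eta_0-h_0\|_{H^2}+R^{1/2}\|\tilde v_0-(u_*(0),0)\|_{L^2(\Omega_{\eta_0})}+\rho^{1/2}\|\eta_1-h_t(0)\|,\\
\mu&=\varepsilon^2+R+\rho+|\delta-\delta_0|+I+\|F\|_{L^2(0,T)}.
\end{aligned}
$$
Hats denote pullbacks to $0<s<1$, so that $\hat v=v(t,x,s\eta)$ and $(\hat u_*,\hat w_*)=(u_*,w_*)(t,x,sh)$.

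**Theorem 2 (error estimate).** Let $d\in\{1,2\}$. There are $c,C>0$, depending only on $h_0,g,\delta_0,T$, with the following property. If $R\le c\varepsilon$ and $\mu\le c$, then every weak solution has $T_\varepsilon>T$ (or $T_\varepsilon=\infty$ if $T=\infty$), and
$$\sup_{t<T}\|\eta-h\|_{H^2}+\|\partial_s(\hat u-\hat u_*)\|_{L^2_{t,x,s}}+\varepsilon\|\partial_s(\hat w-\hat w_*)\|_{L^2_{t,x,s}}\le C\mu .$$
Moreover, $|\langle p^\varepsilon-p,\varphi\rangle|\le C_\varphi\mu$ for $\varphi\in C_c^\infty(\{0<t<T,\ 0<y<\min(h,\eta)\})$.

**Theorem 3 (optimality).**

**(a)** Let $f=g=0$, let $h_0>0$ be smooth and nonconstant, and let $0<T<T_*$. Suppose that $\delta\ge\delta_0$ and $\nu:=\varepsilon^2+\delta-\delta_0\to0$. Suppose also that $R=o(\varepsilon)$, $R+\rho=o(\nu)$ and $I=O(\nu)$. Then every family of weak solutions satisfies
$$\|\eta-h\|_{L^2((0,T)\times\omega)}\asymp\sup_{t<T}\|\eta-h\|_{H^2}\asymp\nu .$$

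**(b)** Let $\varepsilon=1/n$ and $c_0\varepsilon\le R\le1$, with any fixed $c_0>0$. There are smooth solutions, starting from rest, that satisfy all hypotheses of Theorem 1 except $R/\varepsilon\to0$, and whose heights do not converge to $h$.

Compared with (4), Theorem 1 admits three-dimensional flows, weak solutions, $H^2$ data and zero damping. It enlarges the range $\mathrm{Re}\asymp1$, $\varrho\asymp\varepsilon$ to $\mathrm{Re}=o(\varepsilon^{-3})$, $\varrho=o(\varepsilon^{-5})$.

In the regime (4), smooth data at rest have $I=O(\varepsilon^2)$. Without forcing, the error is therefore exactly of order $\varepsilon^{3-r}$ for $1\le r<3$. It is exactly of order $\varepsilon^2$ for $r=3$, and also for an undamped plate.

Theorem 1(b) and Proposition 5(v) also exclude contact for all time in thin three-dimensional layers, for an open set of profiles on which $\|\Delta h_0\|/\int h_0$ is unbounded. Profiles with a large ratio lie outside the criterion of [6].

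We do not prove that $T_*=\infty$ for all data when $d=2$. Our pressure statements are distributional, whereas [1] states weak convergence in $H^{-1}_tL^2$ for its strong solutions.

## 3. The fluid domain

For $d=2$, the graph of an $H^2$ function need not be Lipschitz. The following facts suffice.

**Lemma 4.** Let $0<\eta\in H^2(\omega)$, $X\in\mathcal V_\eta$ and $\varepsilon\le1$. Then $X'\in H_0^1(\Omega_\eta)$, and
$$X_\perp|_{y=\eta}=-\operatorname{div}\int_0^\eta X'\,dy,\qquad \|\tilde X\|\le\|\eta\|_\infty|X|_\varepsilon,\qquad \varepsilon\big\|X_\perp|_{y=\eta}\big\|\le\|\eta\|_\infty^{1/2}|X|_\varepsilon .$$
Moreover, $\varepsilon\|\tilde X\|_{L^4}\le C|X|_\varepsilon$, where $C$ depends only on $\min\eta$ and $\|\eta\|_{H^2}$.

*Proof.* Cut $X'$ off in the layer $\eta-2\sigma<y<\eta-\sigma$. There $|X'|\le(2\sigma)^{1/2}\|\partial_yX'\|_{L^2_y}$. Hence the term in which the derivative falls on the cutoff is $O(\sigma^{1/2})$ in $L^1$, and the zero extension of $X'$ belongs to $H^1$. Vertical compression and mollification give $X'\in H^1_0$. The three displayed statements follow by integration in $y$.

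For the $L^4$ bound, let $\phi\in H^1(\Omega_\eta)$ and $\hat\phi(x,s)=\phi(x,s\eta(x))$. Then $|\nabla\hat\phi|\le C(1+|\nabla\eta|)|\widehat{\nabla\phi}|$. Since $\nabla\eta\in L^{12}$, we get $\|\hat\phi\|_{W^{1,12/7}}\le C\|\phi\|_{H^1}$. In dimension at most three, $W^{1,12/7}\subset L^4$. Finally, $\varepsilon\|\tilde X\|_{H^1}\le C|X|_\varepsilon$. ∎

For a weak solution, it follows that
$$\eta_t=-\operatorname{div}Q,\qquad Q=\int_0^\eta u\,dy .$$
In particular, $\int\eta$ is conserved. For smooth $\phi$, integration by parts gives $\int_{\Omega_\eta}v\cdot\nabla\phi=\int_\omega\eta_t\,\phi|_{y=\eta}$. Thus
$$\frac d{dt}\int_{\Omega_\eta}\phi=\int_{\Omega_\eta}(\partial_t+v\cdot\nabla)\phi.\tag{7}$$

Since horizontal components lie in $H_0^1$, we also have $\sum_{i,j}\int\partial_iX_j\,\partial_jZ_i=\int\operatorname{div}X\operatorname{div}Z=0$ for $X,Z\in\mathcal V_\eta$. So the full and the symmetric gradient give the same weak formulation, as observed in [7].

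## 4. The limit equation

A *positive solution* of (2) on $[0,T]$ is a positive function $h\in L^\infty(0,T;H^2)\cap H^1(0,T;H^{-1})$, with $\nabla p\in L^2_{t,x}$, that satisfies (2) in distributions. Such a function is continuous.

**Proposition 5.** Let $0<h_0\in H^2$, $g\in L^\infty$ and $\delta_0\ge0$.

(i) There is a unique maximal positive solution $h\in C([0,T_*);H^2)$. It satisfies
$$\tfrac12\|\Delta h(t)\|^2+\int_0^t\big(\|\partial_yu_*\|^2+\delta_0\|\nabla h_t\|^2\big)=\tfrac12\|\Delta h_0\|^2+\int_0^t\!\!\int g\cdot u_* .\tag{8}$$

(ii) If $T_*<\infty$, then $\inf h=0$. If $d=1$, then $T_*=\infty$.

(iii) If $h_0$ and $g$ are smooth, then $h$ is smooth on $[0,T_*)\times\omega$.

(iv) If $g=0$ and $T_*=\infty$, then $\inf h>0$ and $h-\int h_0$ decays exponentially in $H^2$. For smooth $h_0$, all its space-time derivatives decay exponentially.

(v) For $g=0$, the set of data with $T_*=\infty$ is open in $H^2$. It contains every positive profile depending only on $x_1$.

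*Proof.* **Two identities.** Suppose that $e\in L^\infty H^2$ and $e_t=-\operatorname{div}j$, and put $\pi=\Delta^2e-\delta_0\Delta e_t$. If $j,\nabla\pi\in L^2_{t,x}$, then
$$
\begin{aligned}
\tfrac12\big[\|\Delta e\|^2\big]_0^t+\delta_0\int_0^t\|\nabla e_t\|^2&=\int_0^t\!\!\int\nabla\pi\cdot j,\\
\tfrac{\delta_0}2\big[\|\Delta e\|^2\big]_0^t+\int_0^t\|\nabla\Delta e\|^2&=\int_0^t\!\!\int\nabla\pi\cdot\nabla e .
\end{aligned}\tag{9}
$$
Both hold for each Fourier mode and can be summed. The first, applied to Fourier tails, also gives $e\in C_tH^2$. Taking $e=h$ and using (3) gives (8).

**Uniqueness.** Put $m(\ell)=\ell^3/12$. Let $h,h'$ be solutions with values in $[\kappa,1/\kappa]$, and let $e=h'-h$. The difference of their fluxes is
$$j=-m(h')\nabla\pi-(m(h')-m(h))\nabla p+\Phi(h')-\Phi(h).$$
On this range $\Phi$ is Lipschitz in $\ell$, with constant $C\|g\|_\infty$. Therefore
$$\int\nabla\pi\cdot j\le C_\kappa\big(\|\nabla p\|^2+\|g\|_\infty^2\big)\|e\|_\infty^2 .$$
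By (9), conservation of the mean and Gronwall's inequality,
$$\|e(t)\|_{H^2}\le C\|e(0)\|_{H^2}\exp\Big(C_\kappa\int_0^t\big(\|\nabla p\|^2+\|g\|_\infty^2\big)\Big).\tag{10}$$

**Existence.** In $m$ and $\Phi$, replace $\ell$ by a smooth function of $\ell$ that equals $\ell$ on $[\kappa,1/\kappa]$, has values in $[\kappa/2,2/\kappa]$, and has bounded derivatives. Apply the Fourier–Galerkin method, projecting the first equation of (2). The pressure is determined by the projection of
$$(-\Delta)^{-1}p-\delta_0\operatorname{div}(m(h)\nabla p)=-\Delta h-\delta_0\operatorname{div}\Phi,\tag{11}$$
whose left side is positive definite on functions of mean zero.

The first identity in (9) bounds $h$ in $L^\infty H^2$ and $\nabla p$ in $L^2_{t,x}$. Hence $h_t$ is bounded in $L^2H^{-1}$. A subsequence converges uniformly, and its limit is a global solution of the truncated problem. For small $\kappa$, this solves (2) until it leaves $[\kappa,1/\kappa]$. Together with (10), this proves (i).

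**Positivity.** Since $|\Phi|\le\|g\|_\infty h^3/12$, we have
$$\int\nabla p\cdot q\le C\int h^3\le C\|h\|_\infty^2\int h_0\le C(1+\|\Delta h\|^2).$$
Thus $h$ is bounded in $H^2$ on bounded time intervals. If it stays bounded away from zero, the truncated problem extends it. So $T_*<\infty$ forces $\inf h=0$.

We next use the Bernis–Friedman entropy [9], as in [1]. The chain rule gives $\frac d{dt}\int6/h=12\int h^{-3}q\cdot\nabla h$. By the second identity in (9),
$$\Big[\int\frac6h+\frac{\delta_0}2\|\Delta h\|^2\Big]_0^t+\int_0^t\|\nabla\Delta h\|^2\le\|g\|_\infty\int_0^t\|\nabla h\| .\tag{12}$$
If $d=1$ and $x_0$ is a minimum point, then $h(x)\le\min h+C|x-x_0|^{3/2}$. The bound on $\int1/h$ therefore bounds $\min h$ from below. This proves (ii).

**Smoothness.** We estimate the Galerkin approximations of the truncated problem by induction on $k\ge1$. Suppose that $h$ is bounded in $L^\infty H^{k+1}$ and $\nabla p$ in $L^2H^{k-1}$. Then $m(h)$ is bounded in $W^{k,4}$ and $\Phi(h)$ in $H^k$. For $|\alpha|\le k$,
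$$\|[\partial^\alpha,m(h)]\nabla p\|\le C\|\nabla p\|_{W^{k-1,4}}\le C\|\nabla p\|_{H^{k-1}}^{1/2}\|\nabla p\|_{H^k}^{1/2}.$$
Apply (9) to $\partial^\alpha h$ and use Young's inequality. This gives
$$\frac d{dt}\|\Delta h\|_{H^k}^2+c\|\nabla p\|_{H^k}^2\le C\big(\|\nabla p\|_{H^{k-1}}^2+\|\Phi(h)\|_{H^k}^2\big),$$
which closes the induction. If $g=0$, the bounds are uniform on $(0,\infty)$.

Time derivatives are obtained successively from (2) and (11). For $\delta_0=0$, equation (11) just says $p=\Delta^2h$. For $\delta_0>0$, it is a coercive second-order elliptic equation for $p$, which can be differentiated in time. This proves (iii).

**Large times.** Let $g=0$ and $T_*=\infty$. The function $\|\Delta h\|^2$ is nonincreasing by (8) and integrable by (12). Hence $h\to\int h_0$ uniformly, and $\inf h>0$. Since $\|\Delta h\|\le C(\|\nabla p\|+\delta_0\|\nabla h_t\|)$, identity (9) gives exponential decay in $H^2$. For smooth data, interpolation with the uniform bounds gives decay in every $H^k$. Equations (2) and (11) then give decay of the time derivatives. This proves (iv).

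In this case $\nabla p\in L^2(0,\infty;L^2)$, so (10) is uniform in time. A continuity argument shows that nearby data also have $T_*=\infty$. With (ii), this proves (v). ∎

## 5. Proof of Theorem 1

**Compactness.** Fix any finite $T$, and put $\tau_\varepsilon=\min(T,T_\varepsilon)$. By Lemma 4 and conservation of volume,
$$\Big|\int f\cdot\tilde v\Big|\le C\|\eta\|_\infty|v|_\varepsilon\le\tfrac12|v|_\varepsilon^2+C(1+\|\Delta\eta\|^2).$$
Thus (6) and Gronwall's inequality give
$$\sup_{t<\tau_\varepsilon}\|\eta\|_{H^2}^2+\int_0^{\tau_\varepsilon}\big(|v|_\varepsilon^2+\|\tilde v\|^2+\delta\|\nabla\eta_t\|^2+\|\eta_t\|_{H^{-1}}^2\big)\le C.\tag{13}$$
No lower bound on $\eta$ is needed here.

After time $\tau_\varepsilon$, extend $\eta$ as a constant in time and $v$ by zero. Along a subsequence,
$$\tau_\varepsilon\to\tau,\qquad\eta^\varepsilon\to h^\sharp\ge0\ \text{ in }C([0,T];H^s)\ \ (s<2),\qquad(u^\varepsilon,\partial_yu^\varepsilon)\rightharpoonup(u^\sharp,\partial_yu^\sharp)\ \text{ in }L^2.$$
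The heights converge uniformly, so $u^\sharp$ vanishes at $y=0$ and for $y\ge h^\sharp$. Also $h^\sharp_t+\operatorname{div}q^\sharp=0$, where $q^\sharp=\int u^\sharp dy\in L^2$.

**Identification of the limit.** Let $\mathcal O=\{0<t<\tau,\ 0<y<h^\sharp\}$ and $\varphi\in C_c^\infty(\mathcal O)^d$. For small $\varepsilon$,
$$V=\Big(\varphi,-\operatorname{div}_x\int_0^y\varphi\Big)$$
is a solenoidal test field, with $\psi=-\operatorname{div}\int_0^\infty\varphi\,dy$.

Since $|v|\le|\tilde v|/\varepsilon$, the fluid inertia in (5) is $O(R/\varepsilon)$ by (13). The viscous term is $\iint\partial_yu\cdot\partial_y\varphi+O(\varepsilon)$. In the plate terms, all derivatives can be moved onto $\psi$. Passing to the limit gives
$$-\partial_y^2u^\sharp+\nabla p^\sharp=g\ \text{ in }\mathcal D'(\mathcal O),\qquad p^\sharp=\Delta^2h^\sharp-\delta_0\Delta h^\sharp_t .$$

Taking $\varphi=b(t,x)\theta(y)$ with $\int\theta=1$ shows that $\nabla p^\sharp\in L^2_{\rm loc}$ on $\{0<t<\tau,\ h^\sharp>0\}$. On this set we solve the equation in $y$, and obtain (3) and the flux formula in (2). Where $h^\sharp=0$, we have $q^\sharp=0$. This proves (c).

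Now let $T<T_*$. On any interval $[0,t]\subset[0,\tau]$ where $h^\sharp>0$, the flux formula gives $\nabla p^\sharp\in L^2$. So $h^\sharp$ is a positive solution there. By uniqueness and continuity, $h^\sharp=h$ on $[0,\tau]$.

Suppose that $T_\varepsilon\le T$ along a subsequence. Then $\min\eta^\varepsilon(\tau_\varepsilon)=0$, and hence $\min h(\tau)=0$, a contradiction. Therefore $T_\varepsilon>T$ for small $\varepsilon$. Since the limit is unique, the whole sequence converges.

**Pressure.** Let $\varphi\in C_c^\infty(\mathcal O)$ be scalar. Put $W=\int_0^y\varphi$, $V=(0,W)$ and $\psi=\int_0^\infty\varphi\,dy$. By incompressibility and (13),
$$\int a(v,V)\,dt=\iint\big(\varepsilon^2u\cdot\nabla_x\varphi+\varepsilon^4\nabla_xw\cdot\nabla_xW\big)=O(\varepsilon^2).$$
The fluid inertia is $R\varepsilon^2\iint w(\partial_t+v\cdot\nabla)W=O(R)$. The plate contributes $\iint\eta(\rho\psi_{tt}+\delta\Delta\psi_t+\Delta^2\psi)$ to $\langle p^\varepsilon,\varphi\rangle$. Hence
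$$|\langle p^\varepsilon-p,\varphi\rangle|\le C_\varphi\big(\|\eta-h\|_{L^\infty L^2}+\varepsilon^2+R+\rho+|\delta-\delta_0|+\varepsilon\|f_\perp\|_{L^2_tL^2(\Omega_\eta)}\big).\tag{14}$$
This completes (a).

**Strong convergence.** The function $\varepsilon w$ is bounded in $L^2$, and equals $-\varepsilon\operatorname{div}_x\int_0^yu$ in the fluid. So $\varepsilon w\rightharpoonup0$.

Let $t_\varepsilon\to t$ in $[0,T]$. Since $\eta$ is weakly continuous in $H^2$, (6) implies
$$\tfrac12\|\Delta\eta(t_\varepsilon)\|^2+\int_0^{t_\varepsilon}\|\partial_yu\|^2+\delta\int_0^{t_\varepsilon}\|\nabla\eta_t\|^2\le E^\varepsilon(0)+\int_0^{t_\varepsilon}\!\!\int f^\varepsilon\cdot\tilde v .$$
Under the hypotheses of (b), the right side converges to that of (8). By weak lower semicontinuity, the lower limit of each term on the left is at least the corresponding term of (8). Therefore each term converges.

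It follows that $\eta^\varepsilon(t_\varepsilon)\to h(t)$ in $H^2$, which gives convergence in $C([0,T];H^2)$. Taking $t_\varepsilon=T$ gives strong convergence of $\partial_yu^\varepsilon$, and hence of $u^\varepsilon$.

Finally, let $f^\varepsilon=0$ and $T_*=\infty$. Given $\sigma>0$, choose $T$ with $\|\Delta h(T)\|<\sigma$. For $T\le t<T_\varepsilon$,
$$\tfrac12\|\Delta\eta(t)\|^2\le E^\varepsilon(0)-\int_0^T\big(\|\partial_yu\|^2+\delta\|\nabla\eta_t\|^2\big)\longrightarrow\tfrac12\|\Delta h(T)\|^2 .$$
So for small $\varepsilon$, both $\eta(t)$ and $h(t)$ stay within $C\sigma$ of $\int h_0$ in $H^2$. For small $\sigma$ this excludes contact. Letting $\sigma\to0$ gives convergence uniformly in time. ∎

## 6. Proof of Theorem 2

We use a relative energy; see [10] for this method in fluid–plate problems at fixed thickness. Our comparison field lives on the true domain $\Omega_\eta$ but carries the flux $q$ of the limit solution. For $g=0$ its stream function has the cubic profile used in [3].

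### Step 1: a stopping time

Put $e=\eta-h$ and $\kappa=\min(1,\inf_{t<T}\min h)$. Let $[0,\tau)$ be the maximal subinterval of $[0,\min(T,T_\varepsilon))$ on which $\|e\|_\infty<\kappa/2$. For small $\mu$ we have $\tau>0$. On this interval, $\kappa/2\le\eta\le M$. All constants below are independent of $\tau$ and of the weak solution.

Let $X\in\mathcal V_\eta$ and $\Gamma=\int_y^\eta f_\perp$. Then
$$\int f_\perp X_\perp=\int\Gamma\,\partial_yX_\perp=\int\nabla_x\Gamma\cdot X' .$$
Consequently,
$$\Big|\int_{\Omega_\eta}\big(f\cdot\tilde X-g\cdot X'\big)\Big|\le CF(t)(1+\|\nabla\eta\|)\,|X|_\varepsilon.\tag{15}$$
Take $X=v$ and use (6). Since $E(0)\le C$ and $g\in L^2((0,T)\times S)$, Gronwall's inequality gives (13) on $[0,\tau)$. In particular,
$$G:=1+|\nabla\eta|^2+|\nabla^2\eta|\quad\text{is bounded in }L^\infty(0,\tau;L^2).$$

### Step 2: the comparison field

For $\ell>0$, set
$$\Lambda(t,x,\ell)=12\ell^{-3}\big(\Phi(t,x,\ell)-q(t,x)\big).$$
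Define the smooth $\mathbb R^d$-valued function $\Psi(t,x,y,\ell)$, for $y\ge0$, by
$$-\partial_y^3\Psi=g-\Lambda,\qquad\Psi|_{y=0}=\partial_y\Psi|_{y=0}=\partial_y\Psi|_{y=\ell}=0 .$$
Then $\Psi|_{y=\ell}=\Phi-\ell^3\Lambda/12=q$. At $\ell=h$ we have $\Lambda=\nabla p$ and $\partial_y\Psi=u_*$.

Let $\lambda(t)$ bound $\Psi,\Lambda,q,h_t$ and their derivatives of order at most three, for $y\in[0,M]$ and $\ell\in[\kappa/2,M]$. We may take $\lambda\in L^2\cap L^\infty(0,T)$. For $T=\infty$ this follows from Proposition 5(iv), since then $\Psi=q\,(3(y/\ell)^2-2(y/\ell)^3)$.

On $\Omega_\eta$ define
$$V=(U,W)=(\partial_y,-\operatorname{div}_x)\big[\Psi(t,x,y,\eta(t,x))\big].$$
This field is solenoidal. The chain rule gives
$$
\begin{aligned}
|U|+|\partial_yU|&\le C\lambda,& |W|+|\partial_yW|+|\nabla_xU|&\le C\lambda(1+|\nabla\eta|),\\
|\nabla_xW|+|\nabla_x^2U|&\le C\lambda G,& |\partial_tU|&\le C\lambda(1+|\eta_t|).
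\end{aligned}\tag{16}
$$

We now approximate $V$ by test fields. Choose a smooth $\zeta(y)$ that vanishes near $0$ and equals $1$ for $y\ge\kappa/4$. The function $\Psi-\zeta q$ and its $y$-derivative vanish on $\{y=0\}$ and on $\{y=\ell\}$. So its full gradient vanishes there, and its extension by zero outside $0<y<\ell$ is $C^{1,1}$ in $(t,x,y,\ell)$.

Let $\Theta$ be this extension evaluated at $\ell=\eta$. Then
$$V=(\partial_y,-\operatorname{div}_x)(\zeta q+\Theta),\qquad|\partial_t\Theta|\le C\lambda(1+|\eta_t|).$$
On $[0,t_1]\times\omega\times\mathbb R$, for any $t_1<\tau$, we have
$$\Theta\in C_tH^1\cap L^\infty_tH^2,\qquad\partial_t\Theta,\ \partial_t\partial_y\Theta\in L^2 .$$

Compress $\Theta$ vertically towards $y=\kappa/4$, reflect it evenly at the time endpoints, and mollify. Since $\eta$ is uniformly continuous, this gives smooth functions $\Theta_n$ that vanish near both walls. They are bounded in $L^\infty H^2$ and converge to $\Theta$ in $C_tH^1\cap L^2H^2$. The derivatives $\partial_t\Theta_n$ and $\partial_t\partial_y\Theta_n$ converge in $L^2$.

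The fields $V_n=(\partial_y,-\operatorname{div}_x)(\zeta q+\Theta_n)$ are solenoidal test fields with $\psi=h_t$. Hence
$$Z:=v-V\in\mathcal V_\eta,\qquad Z_\perp|_{y=\eta}=e_t .$$
Put $N=|Z|_\varepsilon$ and $J=\int_0^\eta Z'\,dy$. By Lemma 4,
$$e_t=-\operatorname{div}J,\qquad\|J\|\le CN,\qquad\|e_t\|\le CN/\varepsilon.\tag{17}$$

### Step 3: inertia

The derivative $\partial_tW$ contains $\nabla\eta_t$, which is not controlled without damping. We therefore integrate it by parts. For $X\in\mathcal V_\eta$ define
$$\mathcal A(X)=\int_{\Omega_\eta}\Big(X'\cdot\partial_tU+\varepsilon^2\big(\zeta h_{tt}X_\perp+\partial_t\Theta\cdot\nabla_xX_\perp\big)+\tilde X\cdot(v\cdot\nabla)\tilde V\Big).$$
With $V_n,\Theta_n$ in place of $V,\Theta$, this expression equals $\int\tilde X\cdot(\partial_t+v\cdot\nabla)\tilde V_n$. If $X_n\to X$ in $L^2_tH^1$, then
$$\iint\tilde X_n\cdot(\partial_t+v\cdot\nabla)\tilde V_n\longrightarrow\int\mathcal A(X)\,dt.\tag{18}$$
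For the convective term, note that $X_n\otimes v$ converges in $L^1_tL^2$ by Lemma 4, while $\nabla V_n$ converges weakly-* in $L^\infty_tL^2$. The other terms converge by Step 2.

We claim that
$$|\mathcal A(X)|\le C\lambda\,(1+N/\varepsilon)\,|X|_\varepsilon.\tag{19}$$
The terms with time derivatives satisfy this bound, because $\|\eta_t\|\le C(1+N/\varepsilon)$ and $\varepsilon^2\|\nabla_xX_\perp\|\le|X|_\varepsilon$.

In the convective term, write $v=V+Z$. By (16),
$$|(V\cdot\nabla)\tilde V|\le C\lambda G,\qquad|\nabla_\varepsilon\tilde V|\le C\lambda(1+\varepsilon^2G).$$
The first bound handles the contribution of $V$. For the contribution of $Z$, use $Z\cdot\nabla=\varepsilon^{-1}\tilde Z\cdot\nabla_\varepsilon$ and Lemma 4:
$$\Big|\int\tilde X\cdot(Z\cdot\nabla)\tilde V\Big|\le\frac{C\lambda}\varepsilon\Big(\|\tilde X\|\|\tilde Z\|+\varepsilon^2\|G\|\|\tilde X\|_{L^4}\|\tilde Z\|_{L^4}\Big)\le\frac{C\lambda}{\varepsilon}N|X|_\varepsilon .$$
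This proves (19).

### Step 4: viscosity

Write $a(X,V)=\int\partial_yX'\cdot\partial_yU+b(X,V)$. For $X\in\mathcal V_\eta$, integration in $y$ gives
$$\int_{\Omega_\eta}\partial_yX'\cdot\partial_yU=\int_{\Omega_\eta}\big(g-\Lambda(t,x,\eta)\big)\cdot X'.\tag{20}$$
Both fields are solenoidal, $X'\in H_0^1$ and $U\in H^2(\Omega_\eta)$. Hence
$$
\begin{aligned}
b(X,V)&=\varepsilon^2\int\big(\nabla_xX':\nabla_xU+\partial_yX_\perp\,\partial_yW\big)+\varepsilon^4\int\nabla_xX_\perp\cdot\nabla_xW\\
&=-\varepsilon^2\int X'\cdot(\Delta_xU+\nabla_x\operatorname{div}_xU)+\varepsilon^4\int\nabla_xX_\perp\cdot\nabla_xW .
\end{aligned}
$$
By (16),
$$|b(X,V)|\le C\lambda\varepsilon^2|X|_\varepsilon.\tag{21}$$
This is the source of the second-order rate. It uses only the two derivatives of $\eta$ that the energy controls.

### Step 5: the relative energy

Let
$$\mathcal E=\tfrac12\big(R\|\tilde Z\|^2+\rho\|e_t\|^2+\|\Delta e\|^2\big).$$
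First replace $V$ by $V_n$ and expand the squares. Use (6) for $E$, identity (5) for the mixed kinetic terms, and (7) for $\int|\tilde V_n|^2$. For the mixed bending term use
$$\frac d{dt}\int\Delta\eta\Delta h=\int\big(\eta_t\Delta^2h+\Delta\eta\Delta h_t\big).$$
Add these relations and let $n\to\infty$, using (18). For a.e. $t<\tau$ we obtain
$$\mathcal E(t)+\int_0^t\big(N^2+\delta\|\nabla e_t\|^2\big)\le\mathcal E(0)+\int_0^t\mathcal R,$$
where
$$\mathcal R=\int_{\Omega_\eta}f\cdot\tilde Z-a(Z,V)-R\mathcal A(Z)-\int_\omega e_t\big(\rho h_{tt}-\delta\Delta h_t+\Delta^2h\big).$$

By (17), (20) and the identity $\nabla p=\Lambda(t,x,h)$,
$$
\begin{aligned}
\mathcal R={}&\int_\omega\big(\Lambda(t,x,\eta)-\Lambda(t,x,h)\big)\cdot J+\int_{\Omega_\eta}\big(f\cdot\tilde Z-g\cdot Z'\big)\\
&-b(Z,V)-R\mathcal A(Z)-\int_\omega J\cdot\nabla\big(\rho h_{tt}-(\delta-\delta_0)\Delta h_t\big).
\end{aligned}
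$$
Estimates (15), (17), (19) and (21) now give
$$\mathcal R\le C\Big[\lambda\big(\|e\|+\varepsilon^2+R+\rho+|\delta-\delta_0|\big)+F\Big]N+C\frac R\varepsilon N^2 .$$
If $R\le c\varepsilon$ with $c$ small, the last term can be absorbed.

The mean of $e$ is conserved, so $\|e\|_{H^2}^2\le C(\mathcal E+I^2)$. The zero extension of $\partial_y\Psi$ beyond $y=\ell$ is Lipschitz in $\ell$, so
$$\|\tilde V(0)-(u_*(0),0)\|\le C(\|e(0)\|+\varepsilon).$$
Since $R^{1/2}\varepsilon\le R+\varepsilon^2$, this gives $\mathcal E(0)\le C\mu^2$. By Young's inequality,
$$\mathcal E(t)+\tfrac12\int_0^tN^2\le C\mu^2+C\int_0^t\lambda^2\mathcal E .$$
As $\lambda\in L^2(0,T)$, Gronwall's inequality and weak continuity yield
$$\sup_{t<\tau}\|e\|_{H^2}^2+\int_0^\tau N^2\le C\mu^2.\tag{22}$$

For small $\mu$, this implies $\|e\|_\infty\le\kappa/4$ on $[0,\tau)$. By continuity, $\tau=\min(T,T_\varepsilon)$. Since $\eta\ge3\kappa/4$ up to that time, contact does not occur, and the assertion about $T_\varepsilon$ follows.

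Finally, $(u_*,w_*)$ is given by the formula for $V$ with $h$ in place of $\eta$. Therefore
$$|\partial_s(\hat U-\hat u_*)|+|\partial_s(\hat W-\hat w_*)|\le C\lambda(|e|+|\nabla e|).$$
Together with (22), this proves the velocity estimates. The derivation of (14) used only (13), so it also gives the pressure estimate. ∎

## 7. Proof of Theorem 3

### (a) The rate is exact

We have $\mu=O(\nu)$, so Theorem 2 gives the upper bound. It remains to bound $D:=\|e\|_{L^2((0,T)\times\omega)}$ from below.

First, $h_t\not\equiv0$ on $(0,T)$. Otherwise (8) would give $u_*=0$, hence $\nabla\Delta^2h_0=0$, and $h_0$ would be constant. Choose $0\le\theta\in C_c^\infty(0,T)$ with $\int\theta\|h_t\|^2>0$.

Use $\theta V_n$ in (5) and let $n\to\infty$. This gives
$$\int\theta\Big(a(v,V)+\int_\omega(\delta\nabla\eta_t\cdot\nabla h_t+\Delta\eta\Delta h_t)\Big)dt=R\int\Big(\theta\mathcal A(v)+\theta'\!\int\tilde v\cdot\tilde V\Big)dt-\rho\iint\eta\,(\theta h_t)_{tt}.$$
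By (13), (19) and (22), the right side is $O(R+R\mu/\varepsilon+\rho)=o(\nu)$.

On the left, (20), (21) and $\eta_t=-\operatorname{div}Q$ give
$$a(v,V)=-\int_\omega p\,\eta_t+b(V,V)+O\big(\|e\|\|Q\|+\varepsilon^2N\big).$$
The time integral of the error term is $O(D)+o(\nu)$. Since $\int_0^\eta\partial_yW\,dy=h_t$, we also have
$$b(V,V)\ge\varepsilon^2\|\partial_yW\|^2\ge\varepsilon^2M^{-1}\|h_t\|^2 .$$

The remaining terms are linear in $\eta$. Write $\eta=h+e$ and move all derivatives off $e$. Using $p=\Delta^2h-\delta_0\Delta h_t$, we get
$$\iint\theta\big(-p\eta_t+\delta\nabla\eta_t\cdot\nabla h_t+\Delta\eta\Delta h_t\big)=(\delta-\delta_0)\int\theta\|\nabla h_t\|^2+O(D).$$
Altogether,
$$\int\theta\big(\varepsilon^2M^{-1}\|h_t\|^2+(\delta-\delta_0)\|\nabla h_t\|^2\big)dt\le CD+o(\nu).$$
Since $h_t$ has mean zero, Poincaré's inequality shows that the left side is at least $c\nu$. Hence $D\ge c'\nu$ for small $\varepsilon$. ∎

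### (b) The condition $R=o(\varepsilon)$ is optimal

It suffices to treat $d=1$, since the example extends to $d=2$ independently of $x_2$. Choose $0\not\equiv\phi\in C_c^\infty(\frac12,1)$, and put
$$\alpha=(\varepsilon/R)^{1/2},\qquad A(t,x)=\sin t\,\sin2\pi x,\qquad K(\xi,y)=\phi(y)(\cos2\pi\xi+y\sin2\pi\xi).$$
Note that $\alpha$ is bounded. Define
$$\eta\equiv1,\qquad p^\varepsilon=0,\qquad v=(\partial_y,-\partial_x)\big[\alpha A(t,x)K(x/\varepsilon,y)\big],$$
$$f^\varepsilon=R\partial_t\tilde v+\alpha^{-2}(\tilde v\cdot\nabla_\varepsilon)\tilde v-\Delta_\varepsilon\tilde v .$$
The velocity vanishes at $t=0$ and near both walls. So this is an exact smooth solution of (1), starting from rest, for every $\rho$ and $\delta$.

We have
$$\tilde v=\alpha\,(AK_y,\,-AK_\xi-\varepsilon A_xK).$$
This field and all its derivatives under $\partial_t$ and $\nabla_\varepsilon$ are $O(\alpha)$. Hence $f^\varepsilon$ is uniformly bounded. Its horizontal component is
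$$R\partial_tu-\Delta_\varepsilon u+\alpha^{-2}\big(\varepsilon\partial_x(u^2)+\partial_y(\varepsilon wu)\big).$$
Now $u\rightharpoonup0$ and $\int_0^1K_\xi K_y\,d\xi=-\pi\phi^2$. Therefore
$$(f^\varepsilon)'\overset{*}{\rightharpoonup}g=\pi A^2(\phi^2)',\qquad\Phi(t,x,1)=\pi A(t,x)^2\int_0^1\big(y-\tfrac12\big)\phi^2\,dy .$$
The last integral is positive, so $\partial_x\Phi(t,x,1)$ does not vanish identically on any time interval. Thus the constant $1$ does not solve (2), although $\eta^\varepsilon\equiv1$ for every $\varepsilon$. ∎

## References

1. M. Bukal, B. Muha, *Justification of a nonlinear sixth-order thin-film equation as the reduced model for a fluid–structure interaction problem*, Nonlinearity 35 (2022); arXiv:2201.07608.
2. M. Bukal, B. Muha, *Rigorous derivation of a linear sixth-order thin-film equation as a reduced model for thin fluid–thin structure interaction problems*, arXiv:1910.00354; see also their review, arXiv:2003.00066.
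3. C. Grandmont, M. Hillairet, *Existence of global strong solutions to a beam–fluid interaction system*, Arch. Ration. Mech. Anal. 220 (2016), 1283–1333.
4. Y. Liu, *Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam*, arXiv:2610.22090.
5. M. Bukal, I. Kukavica, L. Li, B. Muha, *A no-contact result for a plate-fluid interaction system in dimension three*, arXiv:2510.09992.
6. M. Bukal, I. Kukavica, L. Li, B. Muha, *A global existence result on weak solutions for the 3D Navier–Stokes-plate system with no contact*, arXiv:2511.22754.
7. A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, *Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate*, J. Math. Fluid Mech. 7 (2005), 368–404.
8. C. Grandmont, *Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate*, SIAM J. Math. Anal. 40 (2008), 716–737.
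9. F. Bernis, A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.
10. S. Schwarzacher, M. Sroczinski, *Weak-strong uniqueness for an elastic plate interacting with the Navier Stokes equation*, arXiv:2003.04049.
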